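\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[top=4cm, bottom=3cm, left=3.5cm, right=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\bfsigma}{\boldsymbol{\sigma}}

\begin{document}

\title[Ranks of abelian varieties and heights]{Ranks of abelian varieties and points of large height over ample fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehm and Petersen showed that a non-zero abelian variety over an ample field has infinite rank, unless the field is algebraic over a finite field. Their proof rests on the Mordell-Lang conjecture. We give a short proof, the same in all characteristics, which needs only the formal properties of Weil and N\'eron-Tate heights.
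\end{abstract}

\maketitle

\section{Introduction}

\noindent
The {\bf rank} of an abelian variety $A$ over a field $F$ is the dimension of the $\Qq$-vector space $A(F)\otimes\Qq$. It is finite when $F$ is finitely generated, whereas over many bigger fields it is infinite for every $A\neq0$. Results of the latter kind can be found in \cite{FreyJarden,GeyerJarden} and in the survey \cite{ImLarsen}.

Many of them are explained by one property of the field, introduced by Pop \cite{Pop}: $F$ is {\bf ample} (or {\bf large}) if each smooth $F$-curve that has an $F$-rational point has infinitely many. The purpose of this note is to give a simple proof (see Section \ref{sec_main}) of the following theorem of Fehm and Petersen \cite[Theorem 1.1]{FP19}:

\begin{Theorem}\label{Main}
If the field $F$ is ample and not algebraic over a finite field, then every non-zero abelian variety $A/F$ has infinite rank.
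\end{Theorem}

The case of characteristic zero was obtained in \cite{FP10} from the Mordell-Lang conjecture, and thus depends on the work of Faltings. For positive characteristic, \cite{FP19} first establishes the full Mordell-Lang conjecture for curves. This combines a reduction due to Ghioca and Moosa, which has model theoretic input, with a theorem of R\"ossler on purely inseparable points and a study of isotrivial curves. We know of no earlier proof of Theorem \ref{Main} that avoids Mordell-Lang.

Such deep tools are called for if all one knows about a curve is that it has infinitely many rational points. Our observation is that ampleness gives more: the rational points have {\em unbounded height}. At points of large height, independent morphisms from a curve to $A$ take independent values, for an elementary reason. So it only remains to write down a curve with a rational point and many independent morphisms to $A$. No form of Mordell-Lang, Mordell or Mordell-Weil is used, and isotriviality plays no role.

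Two of the ingredients are known, and we include their short proofs. The independence at points of large height is the method of Dem'janenko \cite{Demjanenko} and Manin \cite{Manin}, see \cite[\S5.2]{Serre} and also \cite{Silverman}. Unboundedness of the height comes from a trick of Koenigsmann \cite{Koenigsmann}, which Pop used to count points on curves over ample fields, see \cite[Prop.~3.3]{Harbater}, \cite{Fehm} and \cite{Walsberg}. What is new here is their combination.

We do not reprove the Mordell-Lang statement \cite[Theorem 1.2]{FP19}, nor its consequence \cite[Theorem 5.3]{FP19}. Section \ref{sec_app} explains why the applications in \cite{FP19} need neither.

\section*{Notation}

\noindent
We write $\tilde{F}$ for an algebraic closure of a field $F$. Varieties are separated, of finite type and geometrically integral, and curves are varieties of dimension one. A smooth connected $F$-scheme with an $F$-rational point is geometrically integral. Hence, if $Z$ is a separated $F$-scheme of finite type that is \'etale over $\Aa^1$, then the connected component of $Z$ through a point of $Z(F)$ is a smooth $F$-curve.

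Let $f_1,\dots,f_n$ be morphisms from a curve to an abelian variety. For $m\in\Zz^n$ we put $f_m=m_1f_1+\dots+m_nf_n$, and we call $f_1,\dots,f_n$ {\bf independent} if $f_m$ is non-constant for every $m\neq0$.

\section{Heights}\label{sec_heights}

\noindent
In this section we fix a height on $\tilde{F}$ and list the textbook facts about it that will be used.

{\em From now on, $F$ is a field that is not algebraic over a finite field.}

If $F$ is algebraic over $\Qq$, let $K=\Qq$ and $\tau=2$. Otherwise $F$ has a non-empty transcendence base $T$ over its prime field $F_0$. In that case pick $\tau\in T$, let $k\subseteq\tilde{F}$ be the algebraic closure of $F_0(T\smallsetminus\{\tau\})$, and let $K=k(\tau)$. In both cases $\tau\in F^\times$, the field $K$ has a product formula, and $\tilde{F}$ is an algebraic closure of $K$. We thus have the absolute logarithmic Weil height $h\colon\Pp^N(\tilde{F})\to\Rr_{\geq0}$ relative to $K$. For $x\in\tilde{F}$ we write $h(x)=h(x:1)$.

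The following hold over $\Qq$ and over $k(\tau)$ alike, see \cite[Chapters 3--5]{Lang} or \cite[Chapters 1, 2 and 9]{BG}.

\begin{enumerate}
\item[(H1)] $h(x/y)\leq h(x)+h(y)$ for $x,y\in\tilde{F}^\times$, and $h(\tau^\nu)=\nu h(\tau)>0$ for $\nu\geq1$.
\item[(H2)] Each line bundle $L$ on a projective $\tilde{F}$-variety $X$ determines a function $h_L\colon X(\tilde{F})\to\Rr$ up to a bounded function. Up to bounded functions, $h_{L\otimes L'}=h_L+h_{L'}$, $h_{f^*L}=h_L\circ f$ for every morphism $f$ of projective varieties, and $h_{\Oo(1)}=h$ on $\Pp^N$.
\item[(H3)] If $L$ is ample, then $h_L$ is bounded from below.
\item[(H4)] If $L$ is a symmetric ample line bundle on an abelian variety $A/\tilde{F}$, there is a symmetric $\Zz$-bilinear form $\langle\cdot,\cdot\rangle\colon A(\tilde{F})\times A(\tilde{F})\to\Rr$, the N\'eron-Tate pairing, with $\langle P,P\rangle=h_L(P)+O(1)$.
\end{enumerate}

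No finiteness property of $h$ is needed.

\section{The Dem'janenko-Manin argument}

\noindent
Here we prove the result of Dem'janenko and Manin in the form that suits our purpose.

\begin{Proposition}\label{DM}
Let $C$ be a smooth $\tilde{F}$-curve, $s\colon C\to\Aa^1$ a non-constant morphism, and $f_1,\dots,f_n$ independent morphisms from $C$ to an abelian variety $A/\tilde{F}$. Let $P_1,P_2,\dots\in C(\tilde{F})$ be points with $h(s(P_\nu))\to\infty$. Then $f_1(P_\nu),\dots,f_n(P_\nu)$ are $\Zz$-linearly independent for all large $\nu$.
\end{Proposition}

\begin{proof}
Replace $C$ by its smooth projective completion, to which $s\colon C\to\Pp^1$ and the $f_i$ extend. Put $M=s^*\Oo(1)$, $d=\deg M>0$ and $h_\nu=h(s(P_\nu))$. We may assume that all $h_\nu$ are positive. We claim that every line bundle $N$ on $C$ satisfies
\begin{equation}\label{limit}
 \lim_{\nu\to\infty}\frac{h_N(P_\nu)}{h_\nu}=\frac{\deg N}{d}.
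\end{equation}
Indeed, let $a$ and $b>0$ be integers with $a/b<(\deg N)/d$. Then $N^{b}\otimes M^{-a}$ has positive degree, so it is ample. By (H2) and (H3), $b\,h_N(P_\nu)-a\,h_\nu$ is bounded from below, whence $\liminf h_N(P_\nu)/h_\nu\geq a/b$. This gives $\liminf h_N(P_\nu)/h_\nu\geq(\deg N)/d$, and the same inequality for $N^{-1}$ completes the proof of \eqref{limit}.

Choose a symmetric ample line bundle $L$ on $A$, and use the pairing from (H4) to form the symmetric matrices
$$
 G_\nu=\frac{1}{h_\nu}\Big(\langle f_i(P_\nu),f_j(P_\nu)\rangle\Big)_{1\leq i,j\leq n}.
$$
By (H4), (H2) and \eqref{limit}, for each $m\in\Zz^n$ we have
$$
 m^{t}G_\nu m=\frac{\langle f_m(P_\nu),f_m(P_\nu)\rangle}{h_\nu}
 \;\longrightarrow\;\frac{\deg f_m^*L}{d}\in\Qq.
$$
By polarization, $G_\nu$ converges to a matrix $G$ with {\em rational} entries. If $m\neq0$, then $f_m$ is non-constant, so $m^tGm=(\deg f_m^*L)/d>0$. A singular rational matrix annihilates a non-zero integer vector, so $\det G\neq0$. Hence $\det G_\nu\neq0$ for large $\nu$. For such $\nu$, a relation $\sum_j m_jf_j(P_\nu)=0$ gives $G_\nu m=0$, and so $m=0$.
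\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec_main}

\noindent
To apply Proposition \ref{DM} we need a curve with many independent morphisms to $A$, and $F$-rational points of large height on it. The morphisms will be independent because they vanish to different orders at one point. As in \cite[Lemma 5.2]{FP19}, the curve is cut out in \'etale coordinates.

\begin{Lemma}\label{curve}
Let $A/F$ be a non-zero abelian variety and $n\geq1$. There are a smooth $F$-curve $C$, a point $c\in C(F)$, an \'etale morphism $s\colon C\to\Aa^1$ with $s(c)=0$, and independent $F$-morphisms $f_1,\dots,f_n\colon C\to A$.
\end{Lemma}

\begin{proof}
Let $g=\dim A\geq1$, and let $x_1,\dots,x_g$ generate the maximal ideal $\mf m$ of $\Oo_{A,0}$. They define an \'etale morphism $x\colon U\to\Aa^g$ on some open neighbourhood $U$ of $0$. Consider the scheme
$$
 \big\{(s,P_1,\dots,P_n)\in\Aa^1\times U^n \;:\; x(P_i)=(s^{n+i},0,\dots,0)\text{ for }i=1,\dots,n\big\}.
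$$
Its projection $s$ to $\Aa^1$ is a base change of $x\times\dots\times x\colon U^n\to\Aa^{gn}$, hence \'etale. Let $C$ be the connected component through $c=(0,0,\dots,0)$, and let $f_i\colon C\to A$ be the projection to $P_i$. We have to show that the $f_i$ are independent.

The function $s$ is a uniformizer of $R=\Oo_{C,c}$. Put $I=s^{n+1}R$, and let $\Gamma$ be the kernel of the group homomorphism $A(C)\to A(R/I)$. Thus $\Gamma$ consists of the $F$-morphisms $f\colon C\to A$ with $f(c)=0$ and $f^*\mf m\subseteq I$. In particular $f_1,\dots,f_n\in\Gamma$. The addition $\mu\colon A\times A\to A$ is the identity on $A\times0$ and on $0\times A$, so
$$
 \mu^*x_1\equiv\mathrm{pr}_1^*x_1+\mathrm{pr}_2^*x_1
$$
modulo the square of the maximal ideal at $(0,0)$. For $f,f'\in\Gamma$, the morphism $(f,f')$ pulls this maximal ideal back into $I$. Therefore $f\mapsto f^*x_1$ defines a homomorphism $\Gamma\to I/I^2$, and so
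\begin{equation}\label{jet}
 f_m^*x_1\equiv m_1s^{n+1}+\dots+m_ns^{2n}\pmod{s^{2n+2}R}\qquad\text{for all }m\in\Zz^n.
\end{equation}

Suppose that $f_m$ is constant for some $m\neq0$. Multiplication by a non-zero integer is a finite morphism $A\to A$, so we can divide $m$ by the greatest common divisor of its entries and assume that this divisor is $1$. As $f_m(c)=0$, we have $f_m=0$. Now \eqref{jet} shows that every $m_i$ vanishes in $F$. This is absurd, since $1$ is a $\Zz$-linear combination of the $m_i$.
\end{proof}

Ampleness enters only through the next lemma, whose proof is Koenigsmann's trick.

\begin{Lemma}\label{unbounded}
Assume that $F$ is ample. Let $C$ be a smooth $F$-curve, $c\in C(F)$, and $s\colon C\to\Aa^1$ an \'etale morphism with $s(c)=0$. Then every $\lambda\in F^\times$ is of the form $s(P)/s(Q)$ with $P,Q\in C(F)$. In particular, $h\circ s$ is unbounded on $C(F)$.
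\end{Lemma}

\begin{proof}
The scheme
$$
 \{(P,Q)\in C\times C \;:\; s(P)=\lambda s(Q)\}
$$
is \'etale over the second factor, by base change from $s$. So it is \'etale over $\Aa^1$ via $(P,Q)\mapsto s(Q)$. Its connected component $Z(C,\lambda)$ through $(c,c)$ is therefore a smooth $F$-curve with an $F$-rational point, and thus has infinitely many. Only finitely many of them satisfy $s(Q)=0$, and any other one gives $\lambda=s(P)/s(Q)$.

For $\lambda=\tau^\nu$, (H1) yields $h(s(P))+h(s(Q))\geq\nu h(\tau)$, which tends to infinity with $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $n\geq1$, and take $C$, $c$, $s$ and $f_1,\dots,f_n$ from Lemma \ref{curve}. By Lemma \ref{unbounded} there are $P_1,P_2,\dots\in C(F)$ with $h(s(P_\nu))\to\infty$. By Proposition \ref{DM}, applied to $C_{\tilde{F}}$, the points $f_1(P_\nu),\dots,f_n(P_\nu)$ of $A(F)$ are linearly independent for large $\nu$. Hence the rank of $A(F)$ is at least $n$, for every $n$.
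\end{proof}

\section{Corollaries and Applications}\label{sec_app}

\noindent
The applications in \cite[\S6.1, \S6.3, \S6.4]{FP19} are deduced there from Theorem \ref{Main}, and so they no longer depend on Mordell-Lang. They concern the exact value of the rank, fields of totally $S$-adic numbers, and Larsen's conjecture. The remaining one, \cite[Corollary 6.2]{FP19} on Hilbertian fields, is deduced from the finer \cite[Theorem 5.3]{FP19}. It can also be recovered, because our proof involves only countably many curves.

\begin{Corollary}\label{countable}
For every non-zero abelian variety $A/F$ there is a countable set $\mathcal{Z}$ of smooth $F$-curves, each with an $F$-rational point, such that $A(E)$ has infinite rank for every algebraic extension $E/F$ over which each $Z\in\mathcal{Z}$ has infinitely many points.
\end{Corollary}

\begin{proof}
Let $C_n$ be the curve given by Lemma \ref{curve} for $A$ and $n$, and let $\mathcal{Z}=\{Z(C_n,\tau^\nu):n,\nu\geq1\}$. These curves are defined whether or not $F$ is ample. If $E\subseteq\tilde{F}$ is as in the statement, the proof of Lemma \ref{unbounded} shows that $h\circ s$ is unbounded on $C_n(E)$ for each $n$. Now apply Proposition \ref{DM}.
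\end{proof}

For $\bfsigma\in\Gal(F)^e$, denote by $F_{\rm sep}(\bfsigma)$ the subfield of the separable closure of $F$ fixed by $\sigma_1,\dots,\sigma_e$.

\begin{Corollary}
Let $F$ be Hilbertian, $A/F$ a non-zero abelian variety and $e\geq0$. The set of $\bfsigma\in\Gal(F)^e$ for which $A(F_{\rm sep}(\bfsigma))$ has infinite rank has Haar measure one.
\end{Corollary}

\begin{proof}
Any given $F$-curve has infinitely many points over $F_{\rm sep}(\bfsigma)$ for all $\bfsigma$ outside a null set. This is the Borel-Cantelli argument of \cite[proof of Theorem 18.6.1]{FriedJarden}, as used in \cite[\S6.2]{FP19}. A countable union of null sets is null, so Corollary \ref{countable} applies to almost all $F_{\rm sep}(\bfsigma)$.
\end{proof}

\end{document}
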